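\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\jY}{\langle Y\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Two-Cluster Asymptotics]{Optimal Two-Cluster Asymptotics of Positive Atomic Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ and $\phi$ be the positive ground states of an atom with $N$ and $N-1$ particles, and let $\rho$ be the one-particle density of $\psi$.
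We prove that $\psi/\sqrt{\rho(x_N)}=\phi+|x_N|^{-2}\phi_2+O(|x_N|^{-3})$ as $|x_N|\to\infty$, uniformly for $x_1,\dots,x_{N-1}$ in the whole space.
The dipole term $\phi_2$ is nonzero, so the rate $|x_N|^{-2}$ is optimal, and the expansion continues to all orders.
No spectral gap is assumed for either ground state, except that for nuclear charges in an interval of length $1/6$ one of the two must be isolated.
If $\phi$ is isolated, the relative error tends to zero on the ball of radius $L$ if and only if $L=o(|x_N|)$.
\end{abstract}
\maketitle

\section{Introduction}

For a nuclear charge $Z>0$ and $m\ge1$, let
\[
H_m=\sum_{i=1}^m\left(-\frac12\Delta_i-\frac{Z}{|x_i|}\right)+\sum_{1\le i<j\le m}\frac1{|x_i-x_j|}
\]
act on $L^2(\R^{3m})$, without the Pauli principle.
Put $E_m=\inf\mathrm{spec}(H_m)$ and $E_0=0$.
By the HVZ theorem the essential spectrum of $H_m$ is $[E_{m-1},\infty)$.
If $E_m$ is an eigenvalue, it is simple, and its positive normalized eigenfunction is called the ground state.
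This function is invariant under permutations and under $O(3)$ acting simultaneously on all particles.
It is said to be at threshold if $E_m=E_{m-1}$.

Fix $N\ge2$, and write $n=N-1$, $X=(x_1,\dots,x_n)$, $\jX=(1+|X|^2)^{1/2}$, and $x_N=r\omega$ with $r=|x_N|$.
Let $\psi$ and $\phi$ be the ground states of $H_N$ and $H_{N-1}$, and define the radial functions
\[
\rho(x_N):=\int_{\R^{3n}}\psi(X,x_N)^2\,dX,\qquad
u(x_N):=\int_{\R^{3n}}\phi(X)\psi(X,x_N)\,dX.
\]
Our subject is the accuracy of the factorization $\psi\approx u\phi\approx\sqrt\rho\,\phi$ for large $r$.

For helium, the pointwise limit $\psi/\sqrt\rho\to\phi$ was conjectured by Ahlrichs, M.~and T.~Hoffmann-Ostenhof, and Morgan~\cite{AHOM}.
It follows from two results.
Lieb and Simon~\cite{LS} proved that $\psi(X',x_N)/\psi(X,x_N)\to\phi(X')/\phi(X)$ locally uniformly, and Combes and M.~and T.~Hoffmann-Ostenhof~\cite{CHO} proved
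\begin{equation}\label{eq.CHO}
\int_{\R^{3n}}\left|\frac{\psi(X,x_N)}{\sqrt{\rho(x_N)}}-\phi(X)\right|^2dX=O(r^{-2})
\end{equation}
for $N=2$. Briet~\cite{Briet} treated general $N$.
Recently Goto~\cite{Goto} obtained a pointwise rate.
Assuming $E_{N-1}<E_{N-2}$, and allowing $\psi$ to be at threshold, \cite[Thm.~1.1]{Goto} states that
\begin{equation}\label{eq.Goto}
\sup_{|x_1|,\dots,|x_n|\le r^\alpha}\left|\frac{\psi(X,x_N)}{u(x_N)}-\phi(X)\right|=O(r^{-2+\alpha}\ln r)\qquad(0<\alpha<1),
\end{equation}
and that the error is $O(r^{-2}(\ln r)^2)$ for $|x_i|\le R_0\ln r$.
The same paper extends~\eqref{eq.CHO} to the threshold case, and notes that formal calculations predict the rate $r^{-2}$ on compact sets.
For related work on fermionic densities, which we do not consider, see~\cite{GotoF}.

We prove the rate $r^{-2}$ on all of $\R^{3n}$ and identify its coefficient.
Let $\cS$ be the space of continuous functions on $\R^{3n}$ that decay faster than every power of $|X|$.
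Define $\phi_2(\,\cdot\,,\omega)\in\cS\cap H^2$ by
\begin{equation}\label{def.phi2}
(H_{N-1}-E_{N-1})\phi_2=-\omega\cdot(x_1+\dots+x_n)\,\phi,\qquad \phi_2\perp\phi .
\end{equation}
The right-hand side is orthogonal to $\phi$ because $\phi$ is even, and Lemma~\ref{lem.inverse} shows that there is exactly one solution.
By rotation invariance, its $L^p$ norms do not depend on $\omega$.

\begin{theorem}\label{thm.main}
Suppose that $H_N$ and $H_{N-1}$ have ground states.
If $N-\frac{13}{6}<Z<N-2$, suppose also that $E_N<E_{N-2}$.
Then, as $r\to\infty$,
\begin{equation}\label{eq.main}
\sup_{X\in\R^{3n}}\left|\frac{\psi(X,x_N)}{u(x_N)}-\phi(X)-\frac{\phi_2(X,\omega)}{r^2}\right|=O(r^{-3}).
\end{equation}
In particular, $r^2\sup_X|\psi/u-\phi|\to\|\phi_2\|_\infty>0$.

More generally, there are functions $\phi_s(X,\omega)$, $s=3,\frac72,4,\dots$, which are polynomials in $\omega$ with coefficients in $\cS$, such that for every integer $m\ge3$
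\begin{equation}\label{eq.all}
\bigg\|\frac{\psi(\,\cdot\,,x_N)}{u(x_N)}-\phi-\frac{\phi_2}{r^2}-\sum_{3\le s<m}\frac{\phi_s}{r^s}\bigg\|_{L^2\cap L^\infty(\R^{3n})}=O(r^{-m}).
\end{equation}
If $E_N<E_{N-1}$, only integers $s$ occur.
\end{theorem}

\begin{remark}\label{rem.hyp}
The assumptions of~\cite{Goto} imply those of Theorem~\ref{thm.main}, and the existence of $\psi$ and $\phi$ is needed to state the problem.
The additional condition is void for integer $Z$.
It holds automatically if $E_N<E_{N-1}$, and it is void for $N\le3$ by Lieb's bound $N<2Z+1$~\cite{Lieb84}.
The only case left out is $E_N=E_{N-1}=E_{N-2}$ with $N-\frac{13}6<Z<N-2$.
We expect that it never occurs, but have not been able to prove this.
We also do not settle whether $E_N<E_{N-1}$ implies $E_{N-1}<E_{N-2}$; the proof avoids this question.
\end{remark}

\begin{remark}
By~\eqref{def.phi2}, $\phi_2(\,\cdot\,,\omega)$ does not vanish identically on any nonempty open set, so the rate $r^{-2}$ cannot be improved even locally.
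This term describes the polarization of the ion by the distant particle.
It is familiar from formal treatments, such as Temkin's polarized orbitals~\cite{Temkin} and the analysis of Katriel and Davidson~\cite{KaDa}.
For $N=2$ it has the classical closed form (cf.~\cite{DL})
\[
\phi_2(x,\omega)=-\left(\frac1{Z^2}+\frac{|x|}{2Z}\right)(\omega\cdot x)\,\phi(x),\qquad \|\phi_2\|_2^2=\frac{43}{8Z^6}.
\]
\end{remark}

When $\phi$ decays exponentially, an absolute error bound such as~\eqref{eq.Goto} or~\eqref{eq.main} controls the ratio $\psi/(u\phi)$ only for $|X|=O(\ln r)$.
Our second result determines how far this ratio stays close to one.

\begin{theorem}\label{thm.rel}
Suppose that $H_N$ has a ground state and that $E_{N-1}<E_{N-2}$.
There are $\theta,c,C>0$ such that, for all sufficiently large $r$,
\begin{equation}\label{eq.rel}
\left|\frac{\psi(X,x_N)}{u(x_N)\phi(X)}-1-\frac{\phi_2(X,\omega)}{r^2\phi(X)}\right|\le C\frac{\jX^3}{r^3}\qquad(|X|\le\theta r)
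\end{equation}
and
\begin{equation}\label{eq.twosided}
c\,\frac{L^2}{r^2}\le\sup_{|X|\le L}\left|\frac{\psi(X,x_N)}{u(x_N)\phi(X)}-1\right|\le C\,\frac{L^2}{r^2}\qquad(1\le L\le\theta r).
\end{equation}
Consequently, $\psi/(u\phi)\to1$ uniformly on $\{|X|\le L(r)\}$ if and only if $L(r)=o(r)$.
\end{theorem}

For the normalization of~\cite{AHOM} we obtain the following, which also gives the exact order in~\eqref{eq.CHO}.

\begin{corollary}\label{cor.main}
Under the respective assumptions, \eqref{eq.main}, \eqref{eq.rel} and~\eqref{eq.twosided} remain true with $\sqrt\rho$ in place of $u$.
Under the assumptions of Theorem~\ref{thm.main},
\[
\int_{\R^{3n}}\left|\frac{\psi(X,x_N)}{\sqrt{\rho(x_N)}}-\phi(X)\right|^2dX=\frac{\|\phi_2\|_2^2}{r^4}+O(r^{-5}).
\]
\end{corollary}

\begin{proof}
Since $\psi/u-\phi$ is orthogonal to $\phi$, \eqref{eq.all} gives
\[
\rho/u^2=1+\|\psi/u-\phi\|_2^2=1+\|\phi_2\|_2^2\,r^{-4}+O(r^{-5}).
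\]
Hence $u/\sqrt\rho=1+O(r^{-4})$, which proves the first assertion.
The integral equals $2(1-u/\sqrt\rho)$, which proves the second.
\end{proof}

Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}.
In place of the Brownian motion argument of~\cite{LS,Goto}, we construct approximate solutions of arbitrarily high order and estimate the remainder by differential inequalities in $r$, in the tradition of~\cite{HH,AHOM,CHO} and~\cite[Sect.~3]{Goto}.
The spectral gap of the ion is replaced by a weighted Poincar\'e inequality.
This costs a power of $r$, which does no harm because the order of approximation is arbitrary.

Section~\ref{sect.rel} contains the proof of Theorem~\ref{thm.rel}.
There the estimate on the unit ball is carried outwards by the maximum principle.
The barriers are powers of a Lyapunov function for the diffusion associated with $\phi$, a standard device in the theory of Markov processes.

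Three a priori bounds are proved in Appendix~\ref{App}.
Two of them use the Coulomb barrier at threshold in the manner of~\cite{BFLS,HJL,HJLAtoms}.
The third is a lower bound for $u$, obtained in~\cite{Goto} when $E_{N-1}<E_{N-2}$.
We prove it without a gap by averaging $\ln(\psi/\phi)$, which adapts the logarithmic spherical average of Lieb~\cite[Sect.~VII]{Lieb81}.

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

All functions are real-valued.
The letters $C,c$ stand for positive constants independent of $X$ and $x_N$, and estimates involving $r$ are asserted for large $r$.
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^{3n},dX)$.
We put
\[
A:=H_{N-1}-E_{N-1},\qquad P:=|\phi\rangle\langle\phi|,\qquad Q:=1-P .
\]
The following known facts will be used, with $Y=(x_1,\dots,x_m)\in\R^{3m}$.

\begin{enumerate}
\item[(F1)] If $Z>m-1$, then $E_m<E_{m-1}$~\cite{Zhislin}.
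If $Z=m-1$, then $H_m$ has no ground state at threshold~\cite{Goto18}.
Thus a ground state at threshold requires $Z<m-1$.

\item[(F2)] If $E_m<E_{m-1}$, the ground state of $H_m$ is at most $C_\sigma e^{-\sigma|Y|}$ for every $\sigma<\sqrt{2(E_{m-1}-E_m)}$~\cite{Agmon,DHSV}.

\item[(F3)] Let $\mathcal V=1+\sum_i|x_i|^{-1}+\sum_{i<j}|x_i-x_j|^{-1}$, and let $B$ be the unit ball about $Y$.
If $f\in H^2(B)$ satisfies $|\Delta f|\le K\mathcal V(|f|+\eta)$ with constants $K,\eta\ge0$, then $f$ is continuous and
\[
|f(Y)|\le C_K\left(\|f\|_{L^2(B)}+\eta\right),
\]
with $C_K$ independent of $Y$.
This is the subsolution estimate for Kato class potentials~\cite{AS,HK}, applied to $|f|+\eta$ by means of Kato's inequality.

\item[(F4)] The logarithm of a ground state $\Phi$ has a bounded gradient.
This follows from the uniform bound $\sup_{B(Y,1)}|\nabla\Phi|\le C\sup_{B(Y,2)}\Phi$ of~\cite[Thm.~1.2]{HHS} and the Harnack inequality~\cite{AS}.
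\end{enumerate}

Let $\epsilon:=E_{N-1}-E_N$ and $q:=Z-n$. By (F1), $q<0$ when $\epsilon=0$. Define
\[
I:=\sum_{i=1}^n\frac1{|x_i-x_N|},\qquad W:=I-\frac nr,\qquad h:=-\frac12\partial_r^2+\epsilon-\frac qr .
\]
With $\Lambda:=-\Delta_{\mathbb S^2}\ge0$ acting on $\omega$, the function $v:=r\psi$ solves $\cH v=0$, where
\[
\cH:=r(H_N-E_N)r^{-1}=h+A+\frac{\Lambda}{2r^2}+W .
\]
The decay of $v$ will be described by
\[
U(r):=r^\beta e^{-\kappa r^\mu},\qquad
(\mu,\kappa,\beta):=\begin{cases}
\left(1,\sqrt{2\epsilon},\,q/\sqrt{2\epsilon}\right)&(\epsilon>0),\\[2pt]
\left(\frac12,\sqrt{-8q},\,\frac14\right)&(\epsilon=0).
\end{cases}
\]
Put $b:=\mu\kappa$, $\nu:=2-\mu\in\{1,\frac32\}$ and $d_s:=\frac12(\beta-s)(\beta-s-1)$.
Differentiation gives, in both cases,
\begin{equation}\label{eq.hU}
h(Ur^{-s})=-Ur^{-s}\left(bs\,r^{-\nu}+d_s\,r^{-2}\right).
\end{equation}

Since $\epsilon-q/r\ge c/r$, the operators $h-Cr^{-2}$ and $h+\Gamma/r$, $\Gamma\ge0$, have positive potentials on $[R,\infty)$ for large $R$.
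A continuous subsolution $f$ of such an operator is convex wherever it is positive.
Hence $f(R)\le0$ and $\limsup_{r\to\infty}f\le0$ imply $f\le0$ on $[R,\infty)$.
We call this the comparison principle.

In Appendix~\ref{App} we prove that
\begin{align}
A&\ge c\jX^{-1}-C\jX^{-2},\label{eq.barrier}\\
\|\mathbf 1_{\{|X|>\delta r\}}\,v\|&=O(Ur^{-j})\qquad\text{for all }\delta,j>0,\label{eq.tail}\\
ru&\ge cU.\label{eq.lower}
\end{align}
The first of these yields our substitute for a spectral gap.

\begin{lemma}\label{lem.inverse}
We have $\phi\in\cS$, and
\begin{equation}\label{eq.Poincare}
(f,Af)\ge c\|\jX^{-1/2}f\|^2\qquad\text{for } f\in H^1,\ f\perp\phi .
\end{equation}
For each $g\in\cS$ with $g\perp\phi$, there is a unique $f=:A^{-1}g\in\cS\cap H^2$ with $Af=g$ and $f\perp\phi$.
\end{lemma}

\begin{proof}
Suppose that $f\in H^2$ and $(A+\lambda)f=g\in\cS$ with $\lambda\ge0$.
For $j\ge1$ and $\chi=\min\{\jX,R\}^j$ we have $|\nabla\chi|\le j\chi/\jX$ and
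\begin{equation}\label{eq.IMS}
(\chi f,(A+\lambda)\chi f)=(\chi f,\chi g)+\tfrac12\|f\nabla\chi\|^2 .
\end{equation}
Therefore~\eqref{eq.barrier} gives
\[
c\|\jX^{-1/2}\chi f\|^2\le\|\jX^{-1/2}\chi f\|\,\|\jX^{1/2}\chi g\|+C_j\|\jX^{-1}\chi f\|^2 .
\]
Outside a large ball independent of $R$, the last term is absorbed by the left-hand side.
Letting $R\to\infty$, we obtain, uniformly in $\lambda$,
\begin{equation}\label{eq.weighted}
\|\jX^{j-1/2}f\|\le C_j\left(\|\jX^{j+1/2}g\|+\|\jX^{-1/2}f\|\right).
\end{equation}
Taking $f=\phi$, $\lambda=0$ and using (F3), we get $\phi\in\cS$.

If~\eqref{eq.Poincare} fails, there are $f_i\perp\phi$ with $\|\jX^{-1/2}f_i\|=1$ and
\[
(f_i,Af_i)=\frac12\int\phi^2|\nabla(f_i/\phi)|^2\,dX\to0 .
\]
By the Poincar\'e inequality on balls, a subsequence converges in $L^2_{\rm loc}$ to a multiple of $\phi$.
Because $\jX^{1/2}\phi\in L^2$, orthogonality passes to the limit, so the limit is zero.
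It follows that $\|\jX^{-1}f_i\|\to0$ along the subsequence, which contradicts~\eqref{eq.barrier}.

Finally let $g\in\cS$, $g\perp\phi$, and $f_\lambda=(A+\lambda)^{-1}g$ for $\lambda>0$.
Then $f_\lambda\perp\phi$, and~\eqref{eq.Poincare} gives $\|\jX^{-1/2}f_\lambda\|\le C\|\jX^{1/2}g\|$.
By~\eqref{eq.weighted}, each polynomially weighted norm of $f_\lambda$ stays bounded as $\lambda\to0$.
A weak limit $f$ satisfies $Af=g$ and $f\perp\phi$.
Hence $f\in H^2$, and $f\in\cS$ by (F3).
Uniqueness holds because $\ker A=\R\phi$.
\end{proof}

Let $W_l:=\sum_{i=1}^n|x_i|^l\,\mathsf P_l(\omega\cdot x_i/|x_i|)$, where $\mathsf P_l$ is the Legendre polynomial.
This is a polynomial in $X$ and $\omega$, and $W_1=\omega\cdot(x_1+\dots+x_n)$.
For every integer $M\ge2$ and all $X$,
\begin{equation}\label{eq.multipole}
\bigg|W-\sum_{l=1}^{M-1}\frac{W_l}{r^{l+1}}\bigg|\le C_M\frac{|X|^M}{r^M}\left(\frac1r+I\right).
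\end{equation}
Indeed, for a particle with $|x_i|\le r/2$ we sum the tail of the Legendre series, while for $|x_i|>r/2$ each term belonging to $x_i$ is separately bounded by the right-hand side.
Since $|x|^{-2}$ is locally integrable on $\R^3$, the norm $\|I\jX^{-j}\|$ is bounded uniformly in $x_N$ for large $j$.
In particular,
\begin{equation}\label{eq.Wphi}
\|W\phi\|=O(r^{-2}),\qquad(\phi,W\phi)=O(r^{-3}).
\end{equation}

Let $\mathcal P$ be the space of polynomials in $\omega\in\mathbb S^2$ with coefficients in $\cS$ that are invariant under simultaneous rotations of $X$ and $\omega$.
In the next lemma $s$ runs over $\frac12\mathbb Z$.

\begin{lemma}\label{lem.formal}
There are $c_s\in\mathcal P$, $s\ge0$, with coefficients in $H^2$ and $c_0=\phi$, such that $v_M:=U\sum_{0\le s<M}r^{-s}c_s$ satisfies
\begin{equation}\label{eq.residual}
|\cH v_M|\le C_{M,j}\,Ur^{-M}\jX^{-j}(1+I)
\end{equation}
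for all integers $M\ge2$ and $j\ge0$.
The numbers $a_s:=(\phi,c_s)$ do not depend on $\omega$, and
\begin{equation}\label{eq.first}
Qc_s=0\quad(s<2),\qquad Qc_2=\phi_2,\qquad Qc_{5/2}=a_{1/2}\,\phi_2 .
\end{equation}
If $\epsilon>0$, then $c_s=0$ unless $s$ is an integer.
\end{lemma}

\begin{proof}
The space $\mathcal P$ is preserved by $\Lambda$, $W_l$, $P$ and $A^{-1}Q$.
By rotation invariance, $P\mathcal P=\R\phi$.
Set $c_s=0$ for $s<0$.
If we apply $\cH$ to $U\sum r^{-s}c_s$, use~\eqref{eq.hU} and expand $W$, then the coefficient of $Ur^{-s}$ vanishes exactly when
\begin{equation}\label{eq.rec}
Ac_s=b(s-\nu)c_{s-\nu}-F_s,\qquad
F_s:=\left(\frac\Lambda2-d_{s-2}\right)c_{s-2}+\sum_{l\ge1}W_l\,c_{s-l-1}.
\end{equation}
Put $c_0=\phi$ and, for $s>0$,
\[
Qc_s:=A^{-1}Q\left[b(s-\nu)c_{s-\nu}-F_s\right],\qquad Pc_s:=\frac1{bs}PF_{s+\nu}.
\]
Since $0<\nu<2$, the right-hand sides involve only $c_t$ with $t<s$.
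The first formula is the $Q$-component of~\eqref{eq.rec}, and the second is its $P$-component at order $s+\nu$.
At orders $s\le\nu$ the $P$-component is trivially satisfied.
So~\eqref{eq.rec} holds for all $s$.
All powers $r^{-s}$ with $s<M$ therefore cancel in $\cH v_M$, and~\eqref{eq.multipole} gives~\eqref{eq.residual}.

For $s<2$ we have $F_s=0$, so $Qc_s=0$ by induction.
For $s=2,\frac52$ it follows that $Qc_{s-\nu}=0$ and $QF_s=a_{s-2}W_1\phi$, which proves~\eqref{eq.first}.
If $\epsilon>0$, then $\nu=1$ and the recursion links only indices that differ by integers.
\end{proof}

We turn to the remainder.
For $a\in\R$ and an integer $M\ge2$, set
\[
w:=v-av_M,\qquad p:=(\phi,w),\qquad z:=\|Qw\| .
\]
By rotation invariance, $p$ and $z$ depend only on $r$.
They belong to $H^1(1,\infty)$, so they are continuous and tend to zero.

\begin{lemma}\label{lem.ineq}
For every $\Gamma\ge0$ there is $C$, depending also on $a$ and $M$, such that
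\begin{align}
|hp|&\le Cr^{-2}(|p|+z)+CUr^{-M},\label{eq.p}\\
\left(h+\Gamma/r\right)z&\le Cr^{-2}|p|+CUr^{-M}\label{eq.z}
\end{align}
for large $r$, in the sense of distributions.
\end{lemma}

\begin{proof}
By~\eqref{eq.residual}, $\|\cH w\|\le CUr^{-M}$.
Thus~\eqref{eq.p} follows from~\eqref{eq.Wphi} and the identity $hp=(\phi,\cH w)-(W\phi,w)$.

The function $g=Qw$ satisfies
\begin{equation}\label{eq.g}
\left(h+A+\frac\Lambda{2r^2}+QW\right)g=Q\cH w-p\,QW\phi .
\end{equation}
We regard it as an $H^2_{\rm loc}$ function of $r$ with values in $L^2(dX\,d\omega/4\pi)$.
Its norm in this space is $z$, and we denote the inner product by $\langle\cdot,\cdot\rangle$.
For $z_\eta=(z^2+\eta^2)^{1/2}$, the Cauchy--Schwarz inequality gives $z_\eta''\ge\langle g,g''\rangle/z_\eta$.
Letting $\eta\to0$ yields Kato's inequality $hz\le\langle g,hg\rangle/z$, where the quotient is read as zero if $z=0$.
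Since $\Lambda\ge0$ and $W\ge-n/r$, we deduce from~\eqref{eq.g} and~\eqref{eq.Wphi} that
\begin{equation}\label{eq.z0}
hz+\frac{\langle g,Ag\rangle}{z}-\frac nr\,z\le Cr^{-2}|p|+CUr^{-M}.
\end{equation}
With $c$ from~\eqref{eq.Poincare}, choose $\delta=c/(2\Gamma+2n)$.
If $\delta r\ge1$, then $\jX\le2\delta r$ on $\{|X|\le\delta r\}$, and so
\[
\langle g,Ag\rangle\ge\frac{\Gamma+n}{r}\,\|\mathbf 1_{\{|X|\le\delta r\}}g\|^2
\ge\frac{\Gamma+n}{r}\left(z^2-z\,\|\mathbf 1_{\{|X|>\delta r\}}g\|\right).
\]
Now $g=v-av_M-p\phi$.
By~\eqref{eq.tail} and the rapid decay of the $c_s$ and of $\phi$,
\[
\|\mathbf 1_{\{|X|>\delta r\}}g\|\le CUr^{-M}+Cr^{-2}|p| .
\]
Inserting the last two estimates in~\eqref{eq.z0} proves~\eqref{eq.z}.
\end{proof}

\begin{lemma}\label{lem.L2}
The limit $a:=\lim_{r\to\infty}ru/U$ exists and is positive.
With this $a$, we have $\|v-av_{m+2}\|=O(Ur^{-m})$ for every integer $m\ge0$.
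\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem.ineq} to $w=v$, with $M=2$ and $\Gamma=0$.
Since $h|p|\le|hp|$, we get $(h-Cr^{-2})(|p|+z)\le CUr^{-2}$.
By~\eqref{eq.hU} and $\nu+\frac14<2$,
\[
(h-Cr^{-2})\left[U(2-r^{-1/4})\right]=U\left[\tfrac b4\,r^{-\nu-1/4}+O(r^{-2})\right]\ge Ur^{-2}.
\]
The comparison principle gives
\begin{equation}\label{eq.upper}
\|v\|\le CU .
\end{equation}

Next let $a$ and $M$ be arbitrary, and suppose that $\|w\|=O(Ur^{-s})$ for some $s\in[0,M-2]$.
We claim that
\begin{equation}\label{eq.step}
p/U=\text{const}+O(r^{-s-1/2}),\qquad z=O(Ur^{-s-1}).
\end{equation}
By~\eqref{eq.p}, $p''$ tends to zero along with $p$, hence so does $p'$.
Thus the Wronskian $U^2(p/U)'=Up'-U'p$ vanishes at infinity.
Its derivative is $2p\,hU-2U\,hp$, which is $O(U^2r^{-s-2})$ by~\eqref{eq.hU} and~\eqref{eq.p}.
Because $-U'/U\sim br^{\mu-1}$, it follows that
\[
|(p/U)'|\le\frac{C}{U(r)^2}\int_r^\infty U(t)^2\,t^{-s-2}\,dt\le Cr^{-s-1-\mu}.
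\]
As $\mu\ge\frac12$, this proves the first part of~\eqref{eq.step}.
For the second part, take $\Gamma=b(s+1)+2$.
Then~\eqref{eq.z} and~\eqref{eq.hU} give
\[
(h+\Gamma/r)z\le CUr^{-s-2},\qquad(h+\Gamma/r)(Ur^{-s-1})\ge Ur^{-s-2},
\]
and the comparison principle applies.

By~\eqref{eq.upper} we may use~\eqref{eq.step} with $w=v$ and $s=0$.
In that case $p=ru$, so the limit $a$ exists, and $a>0$ by~\eqref{eq.lower}.
Now take this $a$ and $M=m+2$.
Then $\|w\|=O(U)$, and the constant in~\eqref{eq.step} is zero because $a_0=1$.
Hence~\eqref{eq.step} improves $\|w\|=O(Ur^{-s})$ to $\|w\|=O(Ur^{-s-1/2})$ whenever $s\le m$.
After $2m$ steps we reach the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $f=(v-av_{m+2})/r$, so that $(H_N-E_N)f=-ar^{-1}\cH v_{m+2}$.
Let $B\subset\R^{3N}$ be the unit ball about $(X,x_N)$, where $X$ is arbitrary.
The function $U$ changes by a bounded factor on $B$, so Lemma~\ref{lem.L2} gives $\|f\|_{L^2(B)}\le CUr^{-m-1}$.
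By~\eqref{eq.residual} we may apply (F3) with $\eta=CUr^{-m-1}$.
We obtain $|f(X,x_N)|\le CUr^{-m-1}$ uniformly in $X$, and therefore
\[
\frac{v}{aU}=\sum_{0\le s<m}r^{-s}c_s+O(r^{-m})\qquad\text{in }L^2\cap L^\infty(\R^{3n}).
\]
Since $Q$ is bounded on this space and $ru=(\phi,v)$,
\[
\frac\psi u-\phi=\frac{Qv}{(\phi,v)}
=\frac{\sum_{s<m}r^{-s}Qc_s+O(r^{-m})}{1+\sum_{0<s<m}a_sr^{-s}+O(r^{-m})}.
\]
We define $\phi_s$ by dividing the two formal series.
By~\eqref{eq.first} the quotient begins with $r^{-2}\phi_2$, and its term of order $r^{-5/2}$ cancels.
If $\epsilon>0$, both series contain only integer powers.
This proves~\eqref{eq.all}, and~\eqref{eq.main} is the case $m=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm.rel}}\label{sect.rel}

In this section $E_{N-1}<E_{N-2}$, so that Theorem~\ref{thm.main} applies. We write
\[
\cL:=\phi^{-1}A\phi=-\tfrac12\Delta-\nabla\ln\phi\cdot\nabla .
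\]
We use the maximum principle in the following form.
Let $T$ be $A$ or $H_N-E_N$, and let $\Omega$ be an open set such that $T\ge\lambda>0$ on $H_0^1(\Omega)$.
Suppose that $f$ is continuous and locally $H^1$ near $\overline\Omega$, that $Tf\le0$ in $\Omega$, $f\le0$ on $\partial\Omega$, and $f_+\in L^2(\Omega)$.
Then $f\le0$ in $\Omega$.
Indeed, testing with $\chi^2f_+$ for a cutoff function $\chi$ gives $\lambda\int_\Omega\chi^2f_+^2\le\frac12\int_\Omega|\nabla\chi|^2f_+^2$, and we let $\chi\to1$ with $\|\nabla\chi\|_\infty\to0$.

\begin{lemma}\label{lem.Lyap}
There are $\lambda>0$ and a continuous function $\tau\in H^2_{\rm loc}(\R^{3n})$ with the following properties.
We have $A\ge2\lambda$ on $H_0^1(\{|X|>1\})$,
\[
\tau\ge3,\qquad c\jX\le\tau\le C\jX,\qquad c\le\phi e^\tau\le C,
\]
and on $\{|X|>1\}$
\begin{equation}\label{eq.Lyap}
A(\phi e^\tau)\ge\lambda\phi e^\tau,\qquad A(\phi\tau^j)\ge j\lambda\,\phi\tau^{j-1}\quad(j=2,3).
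\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde A=A+\mathbf 1_{\{|X|\le1\}}$.
This nonnegative operator has the same essential spectrum as $A$, and its kernel is trivial because $\phi>0$.
Hence $2\lambda:=\inf\mathrm{spec}(\widetilde A)>0$.
The exponential growth rate of a Schr\"odinger semigroup with a Kato class potential is the same on $L^\infty$ as on $L^2$~\cite[Thm.~B.5.1]{SimonS}.
Therefore
\[
G:=\int_0^\infty e^{\lambda t}\,e^{-t\widetilde A}1\,dt
\]
is a bounded distributional solution of $(\widetilde A-\lambda)G=1$.
It lies in $H^2_{\rm loc}$ since the potential is locally square integrable, and it is continuous by (F3).
The Feynman--Kac formula and Jensen's inequality give $e^{-t\widetilde A}1\ge c$ for $t\le1$, so $G\ge c$.

Put $\tau=\ln(G/\phi)+\tau_0$, with the constant $\tau_0$ chosen so that $\tau\ge3$.
The bounds on $\tau$ follow from (F2) and (F4).
For $|X|>1$ we have $AG\ge\lambda G$, which is the first inequality in~\eqref{eq.Lyap}.
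It is equivalent to $\cL\tau\ge\lambda+\frac12|\nabla\tau|^2$.
Since $\tau\ge j-1$, we conclude that
\[
\cL\tau^j=j\tau^{j-1}\cL\tau-\tfrac12j(j-1)\tau^{j-2}|\nabla\tau|^2\ge j\lambda\tau^{j-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.dipole}
Uniformly in $\omega$, we have $|\phi_2|\le C\jX^2\phi$, and $\sup_{|X|\le L}|\phi_2/\phi|\ge cL^2$ for $L\ge1$.
\end{lemma}

\begin{proof}
We have $|A\phi_2|=|W_1|\phi\le C\tau\phi$.
Choose $K$ so large that $|\phi_2|\le K\phi\tau^2$ for $|X|\le1$ and, by~\eqref{eq.Lyap}, $A(\pm\phi_2-K\phi\tau^2)\le0$ for $|X|>1$.
The maximum principle gives the upper bound.

For the lower bound, let $g=\phi_2/\phi$, and let $D$ be the ball of radius $L/4$ about the point $X_0=-\frac{L}{2\sqrt n}(\omega,\dots,\omega)$.
Then $D\subset\{|X|\le L\}$, and $\cL g=-W_1\ge L/4$ in $D$.
The function $k=L^2/16-|X-X_0|^2$ vanishes on $\partial D$, and $\cL k\le CL$ in $D$ by (F4).
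Thus $\cL(g-ck)\ge0$ in $D$ for some $c>0$ independent of $L$ and $\omega$.
As $\cL$ has no term of order zero, $g-ck$ attains its minimum on $\partial D$.
Hence $g(X_0)-\min_{\partial D}g\ge cL^2/16$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rel}]
Write $T=H_N-E_N=A+\mathfrak h+W$, where $\mathfrak h=-\frac12\Delta_N+\epsilon-q/r$.
By~\eqref{eq.Wphi} and Theorem~\ref{thm.main},
\[
\mathfrak hu=-u\,(\phi,W\phi)-(W\phi,Q\psi)=O(r^{-3})\,u .
\]
So $ru$ and $(ru)''$ are $O(U)$.
Interpolation on unit intervals and~\eqref{eq.lower} give $|u'|\le Cu$.
Consequently, for smooth $f=f(x_N)$,
\begin{equation}\label{eq.huf}
|\mathfrak h(uf)|\le Cu\left(r^{-3}|f|+|\nabla f|+|\Delta f|\right).
\end{equation}

Let $w:=\psi-u(\phi+r^{-2}\phi_2)$.
From $A\phi_2=-W_1\phi$ we get
\[
-Tw=\phi\,\mathfrak hu+(W-r^{-2}W_1)u\phi+(\mathfrak h+W)(ur^{-2}\phi_2).
\]
The function $\phi_2$ is linear in $\omega$.
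Hence~\eqref{eq.huf}, Lemma~\ref{lem.dipole} and~\eqref{eq.multipole} with $M=2$ imply
\begin{equation}\label{eq.Tw}
|Tw|\le Cu\phi\,\tau^2r^{-2}\left(r^{-1}+I\right).
\end{equation}
On $\Omega=\{|X|>1,\ r>r_0\}$ we compare $w$ with
\[
B_1:=u\phi\,\tau^3r^{-3},\qquad B_2:=u\phi\,e^{\tau-\delta r}\qquad(0<\delta\le1).
\]
By~\eqref{eq.Lyap}, \eqref{eq.huf} and $W=I-n/r$, there is $C_0$ independent of $\delta$ such that
\[
TB_1\ge u\phi\,\tau^2r^{-3}\left(3\lambda-C_0\tau/r\right),\qquad
TB_2\ge\left(\lambda-C_0\delta-C_0/r+I\right)B_2 .
\]
Choose $\theta_1>0$ so that $C_0\theta_1\le\lambda$ and so that $\tau\le\theta_1r$ implies $|X|\le r/2$.
Then choose $\delta\le\theta_1/2$ small and $r_0$ large, so that $TB_2\ge(\lambda/2+I)B_2$ in $\Omega$ and $T\ge2\lambda-Z/r_0\ge\lambda$ on $H_0^1(\Omega)$.

Where $\tau\le\theta_1r$, we have $I\le2n/r$, and~\eqref{eq.Tw} gives $|Tw|\le K_1TB_1$ for a large constant $K_1$.
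By~\eqref{eq.main} we may enlarge $K_1$ so that also
\begin{equation}\label{eq.inner}
|w|\le K_1B_1\qquad(|X|\le1,\ r\ge r_0).
\end{equation}
Where $\tau>\theta_1r$, we have $\tau^3\le Ce^{\tau/2}\le Ce^{\tau-\delta r}$, and so
\[
|Tw|-K_1TB_1\le Cu\phi\,\tau^3(1+I)\le K_2TB_2
\]
for a large constant $K_2$.
On $\{r=r_0\}$ the function $w$ is bounded and $B_2\ge c$, so we may enlarge $K_2$ until $|w|\le K_2B_2$ there.

Thus $\pm w-K_1B_1-K_2B_2$ are subsolutions in $\Omega$ and are nonpositive on $\partial\Omega$.
Their positive parts are at most $|w|\in L^2(\Omega)$.
The maximum principle and~\eqref{eq.inner} yield
\[
\frac{|w|}{u\phi}\le K_1\frac{\tau^3}{r^3}+K_2\,e^{\tau-\delta r}\qquad(X\in\R^{3n},\ r\ge r_0).
\]
If $\theta$ is small and $r$ is large, then $|X|\le\theta r$ implies $\tau\le\delta r/2$.
This proves~\eqref{eq.rel}.

For $|X|\le L$ and $1\le L\le\theta r$, the right-hand side of~\eqref{eq.rel} is at most $C\theta L^2/r^2$.
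After decreasing $\theta$, we obtain~\eqref{eq.twosided} from Lemma~\ref{lem.dipole}.
The last assertion follows because the supremum in~\eqref{eq.twosided} is nondecreasing in $L$.
\end{proof}

\appendix
\section{A priori bounds for the ground states}\label{App}

Here we prove~\eqref{eq.barrier}, \eqref{eq.tail} and~\eqref{eq.lower} under the assumptions of Theorem~\ref{thm.main}.
The first two come from a localization estimate with an explicit constant.

\begin{lemma}\label{lem.loc}
Let $m\ge1$ and $\gamma>0$. Suppose that
\[
\gamma<\gamma_{m,l}:=l^{3/2}\left(m-l-Z+\frac{l-1}4\right)
\]
for each $l\in\{1,\dots,m\}$ with $E_{m-l}=E_m$.
Then $H_m-E_m\ge\gamma\jY^{-1}-C\jY^{-2}$ on $L^2(\R^{3m})$.
\end{lemma}

\begin{proof}
If $E_{m-l}=E_m$, then $E_{m-l}=E_{m-l+1}$, and (F1) gives
\begin{equation}\label{eq.charge}
m-l-Z\ge0 .
\end{equation}
For a unit vector $\xi=(\xi_1,\dots,\xi_m)\in\R^{3m}$, let $J=\{i:\xi_i\ne0\}$ and $l=|J|$.
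Dropping the kinetic energy of the particles in $J$, we obtain $H_m\ge E_{m-l}+V_J$, where
\[
V_J(Y):=\sum_{i\in J}\bigg(-\frac Z{|x_i|}+\sum_{j\notin J}\frac1{|x_i|+|x_j|}\bigg)+\sum_{\substack{i,j\in J\\ i<j}}\frac1{|x_i|+|x_j|}.
\]
This function is homogeneous of degree $-1$ and continuous near $\xi$.
Since $\sum_{i\in J}|\xi_i|\le\sqrt l$, the inequality between the arithmetic and harmonic means gives
\[
\sum_{i\in J}\frac1{|\xi_i|}\ge l^{3/2},\qquad
\sum_{\substack{i,j\in J\\ i<j}}\frac1{|\xi_i|+|\xi_j|}\ge\frac{l^{3/2}(l-1)}4 .
\]
So either $E_{m-l}>E_m$ or, by~\eqref{eq.charge}, $V_J(\xi)\ge\gamma_{m,l}>\gamma$.
In both cases $E_{m-l}-E_m+V_J\ge\gamma/|Y|$ for large $|Y|$ in an open cone about $\xi$.

Finitely many such cones cover the unit sphere.
Take a smooth partition of unity $\sum_{i\ge0}\chi_i^2=1$ in which $\chi_0$ has compact support, while the other $\chi_i$ are supported in the far parts of these cones and are homogeneous of degree zero near infinity.
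Then $\sum_i|\nabla\chi_i|^2\le C\jY^{-2}$.
We apply the IMS formula and use $H_m\ge E_m$ for the term with $\chi_0$.
This gives $H_m-E_m\ge\gamma(1-\chi_0^2)\jY^{-1}-C\jY^{-2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of~\eqref{eq.barrier}]
Let $E_{n-l}=E_n$.
If $l\ge2$, then $\gamma_{n,l}>0$ by~\eqref{eq.charge}.
If $l=1$, then $\phi$ is at threshold, and $\gamma_{n,1}=n-1-Z>0$ by (F1).
Hence Lemma~\ref{lem.loc} applies with $m=n$ and some $\gamma>0$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq.tail}]
We first show that, with $Y=(X,x_N)$,
\begin{equation}\label{eq.decay}
\psi(Y)\le C_\sigma e^{-\sigma|Y|^\mu}\qquad\text{for every }0<\sigma<\kappa .
\end{equation}
For $\epsilon>0$ this is (F2).
Let $\epsilon=0$, so that $\gamma_{N,1}=N-1-Z=\kappa^2/8$.
Suppose that $E_{N-l}=E_N$ with $l\ge2$. We have
\[
\gamma_{N,l}-\gamma_{N,1}=(l^{3/2}-1)(N-l-Z)+(l-1)\left(\tfrac14l^{3/2}-1\right).
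\]
For $l\ge3$ this is positive by~\eqref{eq.charge}.
For $l=2$ the state $\phi$ is at threshold, so $Z<N-2$ by (F1).
As $E_N=E_{N-2}$, the assumption of Theorem~\ref{thm.main} now forces $N-2-Z\ge\frac16$, and
\[
\gamma_{N,2}-\gamma_{N,1}\ge\frac{2\sqrt2-1}6+\frac{\sqrt2}2-1=\frac{5\sqrt2-7}6>0 .
\]
This is the only use of the additional condition discussed in Remark~\ref{rem.hyp}.

Thus Lemma~\ref{lem.loc} applies with $m=N$ and any $\gamma\in(\sigma^2/8,\kappa^2/8)$.
The weight $\chi=\min\{e^{\sigma\jY^{1/2}},R\}$ satisfies $\frac12|\nabla\chi|^2\le\sigma^2\chi^2/(8\jY)$.
The analogue of~\eqref{eq.IMS} for $\psi$ therefore gives
\[
\left(\gamma-\frac{\sigma^2}8\right)\int\frac{\chi^2\psi^2}{\jY}\,dY\le C\int\frac{\chi^2\psi^2}{\jY^2}\,dY .
\]
We absorb the right-hand side outside a large ball and let $R\to\infty$.
This shows that $\jY^{-1/2}e^{\sigma\jY^{1/2}}\psi\in L^2$ for every $\sigma<\kappa$, and (F3) yields~\eqref{eq.decay}.

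Given $\delta>0$, choose $\sigma'<\sigma<\kappa$ with $\kappa':=\sigma'(1+\delta^2)^{\mu/2}>\kappa$.
For $|X|>\delta r$ we have $|Y|\ge(1+\delta^2)^{1/2}r$, and hence $\psi\le Ce^{-(\sigma-\sigma')|X|^\mu}e^{-\kappa'r^\mu}$.
This implies~\eqref{eq.tail}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq.lower}]
By (F4), the function $g:=\ln(\psi/\phi)$ is Lipschitz on $\R^{3N}$.
Lemma~\ref{lem.inverse}, whose proof used neither~\eqref{eq.tail} nor~\eqref{eq.lower}, gives $\phi\in\cS$.
Hence
\[
\bar g(x_N):=\int_{\R^{3n}}\phi(X)^2g(X,x_N)\,dX
\]
is a well-defined radial Lipschitz function.
With $\nabla$ the gradient on $\R^{3N}$, the equations for $\psi$ and $\phi$ give
\[
\tfrac12\nabla\cdot(\phi^2\nabla g)+\tfrac12\phi^2|\nabla g|^2=\phi^2\left(\epsilon-q/r+W\right).
\]
We integrate this over $X$.
The divergence in $X$ contributes nothing, because $\phi^2\nabla g$ is integrable in $X$, uniformly in $x_N$.
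By the Cauchy--Schwarz inequality, $\int\phi^2|\nabla g|^2\,dX\ge|\nabla_N\bar g|^2$.
The one-particle density of $\phi$ is radial, so Newton's theorem gives $(\phi,W\phi)\le0$.
We conclude that $\Delta_N\bar g$ is locally bounded for $r>0$ and that
\[
\tfrac12\left(\Delta_N\bar g+|\nabla_N\bar g|^2\right)\le\epsilon-q/r,\qquad\text{that is,}\qquad h(re^{\bar g})\ge0 .
\]
On the other hand, \eqref{eq.hU} shows that $h[U(1+r^{-1/4})]\le0$ for large $r$.
The comparison principle gives $re^{\bar g}\ge cU$.
Finally, $u=\int\phi^2e^g\,dX\ge e^{\bar g}$ by Jensen's inequality.
\end{proof}

\end{document}
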